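\documentclass{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\cF}{{\mathcal F}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\MH}{\textsc{MinimumHybridization}}

\title[Killing cycles at no extra cost]{Killing cycles at no extra cost: hybridization number and directed feedback vertex set are equally approximable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kelk et al.\ turned a $c$-approximation for directed feedback vertex set (DFVS) into a $6c$-approximation for the hybridization number of two rooted binary trees. We remove the loss, together with the restrictions to constant ratios and to binary trees. For every nondecreasing function $\alpha$, an $\alpha$-approximation for DFVS gives a $\max\{4,\alpha\}$-approximation for maximum acyclic agreement forest on any number of trees, and 4 can be replaced by 3 if the trees are binary. For two trees this is the hybridization number problem. For $t$ trees with hybridization number $h$ we obtain the ratio $O(t\log h\log\log h)$. For two binary trees we give reductions in both directions that preserve slowly growing ratios up to a factor $1+o(1)$. We also show that the dependence on $t$ cannot be made polylogarithmic unless unique-machine precedence scheduling with unit jobs has a polylogarithmic approximation.
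\end{abstract}

\maketitle

\section{Introduction}

Different genes sampled from one set of species $X$ often support different rooted phylogenetic trees. When the disagreement is caused by hybridization or gene transfer, it can be explained by a \emph{network}, in which lineages may merge as well as split. The problem \MH{} asks for a network that displays the given trees using as few mergers as possible, and its optimum $h$ is the \emph{hybridization number}. It is NP-hard for two binary trees \cite{BS07}. For two trees it is equivalent to the problem MAAF of finding a \emph{maximum acyclic agreement forest} \cite{BGMS,LS}: the trees must be cut into few common pieces whose ancestral relations contain no cycle. Without the condition on cycles one gets the problem MAF, which for two binary trees describes the rooted subtree prune and regraft (rSPR) distance \cite{BS05} and has a 2-approximation \cite{Olver}.

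Kelk, van Iersel, Leki\'c, Linz, Scornavacca and Stougie \cite{CK} traced the difficulty of the cycles to directed feedback vertex set (DFVS). For two binary trees they proved that a $c$-approximation for DFVS gives a $6c$-approximation for \MH, and that a $c$-approximation for \MH{} gives a $(c+\epsilon)$-approximation for DFVS. With the algorithm of \cite{ENSS,Seymour} this yields the ratio $O(\log h\log\log h)$. They stated the second reduction for constant $c$ only, and left open the possibility that \MH{} has a logarithmic approximation while DFVS has none.

Van Iersel, Kelk, Leki\'c and Scornavacca \cite{practical} replaced $6c$ by $c(c'+1)$, where $c'$ is a ratio for MAF. This is $3c$ by \cite{Olver}, and a closer reading of their proof gives $c+2$. For two nonbinary trees, van Iersel, Kelk, Leki\'c and Stougie \cite{nonbinary} obtained $c(c'+3)$, where one may take $c'=3$ \cite{WBZmulti}. In their analysis the DFVS instance itself loses a factor of 3. For more than two trees MAF has a 3-approximation in the binary case \cite{CSW}, but we know of no comparable reduction for \MH.

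Meanwhile it has become clear that the ratios of interest are not constant. DFVS has no constant-factor approximation under the Unique Games Conjecture \cite{GHMRC}, and a recent preprint proves that every constant factor is NP-hard \cite{OpenAI}. (The 3-approximation for MAAF claimed in \cite{MB} would therefore imply P${}={}$NP.) The natural question is now whether the two problems have exactly the same best ratio, however fast it grows.

We prove that nothing is lost in the reduction to DFVS. For any nondecreasing function $\alpha$ of the optimum, an $\alpha$-approximation for DFVS gives a $\max\{4,\alpha\}$-approximation for MAAF on arbitrarily many trees, binary or not. For binary trees the ratio is $\max\{3,\alpha\}$ (Theorem~\ref{t:main}). For two trees the same ratios hold for \MH, and by \cite{OpenAI} even the maximum can be dropped (Corollary~\ref{c:two}). For $t$ trees we approximate \MH{} within $(t-1)\max\{4,\alpha\}$, and hence within $O(t\log h\log\log h)$.

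For two binary trees we also match the sizes of the instances. The optimum $d$ of MAF, which can be arbitrarily smaller than $h$, corresponds to the number of arcs of the digraph, up to a constant factor in each direction (Theorems~\ref{t:spr} and~\ref{t:converse}). It follows that the best ratios for \MH{} and weighted DFVS agree up to a factor $1+o(1)$ (Corollary~\ref{c:equiv}), and that the ratio of \cite{CK} improves to $O(\log d\log\log d)$. The possibility left open in \cite{CK} is ruled out.

As in \cite{practical,nonbinary}, we first compute an agreement forest and then destroy its cycles. The new point is that every four cuts made in the first phase lower the optimum of the second phase by one. The two ratios therefore combine by a maximum, as in the local-ratio method of Bar-Yehuda and Even \cite{BE}. Our cutting rule extends the three-cut step of Whidden, Beiko and Zeh \cite{WBZ}, who used such forests as starting points for an exact MAAF algorithm, and the four-cut step for nonbinary MAF in \cite{nonbinary}. The digraph of the second phase is a variant of one in \cite{nonbinary}, and the converse reduction simplifies the long-chain construction of \cite{CK}.

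We do not improve the best known ratio for DFVS itself. Nor do we remove the factor $t-1$, but we show that there is an obstacle to doing so. With unboundedly many trees, \MH{} is, up to a logarithmic factor, at least as hard to approximate as a scheduling problem that Davies et al.\ \cite{Davies} conjecture to be polynomially hard (Theorem~\ref{t:umps}).

Section~\ref{sec:prelim} contains the definitions, and Section~\ref{sec:forest} describes the first phase. The two reductions are in Sections~\ref{sec:to} and~\ref{sec:from}. Section~\ref{sec:many} deals with unboundedly many trees.

\section{Preliminaries}\label{sec:prelim}

{\bf Trees and Clusters.}
A \emph{tree} on a set $X$ of at least two taxa is a rooted tree with leaf set $X$ in which every internal vertex has at least two children. It is \emph{binary} if every internal vertex has exactly two. A \emph{cluster} is the set of leaves below an internal vertex. Our input is a collection $\cT=\{T_1,\dots,T_t\}$ of $t\ge2$ trees on $X$, and ``cluster'' means a cluster of any one of them. A set $K$ \emph{crosses} $C$ if it meets both $C$ and $X\setminus C$. The \emph{trace} of $C$ on $K$ is $C\cap K$. A family of sets is \emph{laminar} if any two members are nested or disjoint.

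{\bf Networks.}
A \emph{network} $N$ is an acyclic digraph with one source, the root, whose sinks are the taxa and have indegree one. A \emph{reticulation} is a vertex $v$ of indegree $d^-(v)\ge2$, and $r(N)$ is the sum of $d^-(v)-1$ over all reticulations. An \emph{embedding} of a tree $T$ is a subtree of $N$, directed away from the root of $N$ and with leaf set $X$, in which every cluster of $T$ is the set of leaves below some vertex. If there is one, $N$ \emph{displays} $T$. Any network can be made binary in polynomial time, without increasing $r(N)$ or losing a displayed tree, by resolving vertices of large degree and suppressing those with one parent and one child.

\noindent{\bf Problem:} \MH\\
{\bf Instance:} A collection $\cT$ of trees on $X$.\\
{\bf Solution:} A network $N$ that displays every tree of $\cT$.\\
{\bf Objective:} Minimize $r(N)$. The optimum is denoted by $h$.

{\bf Agreement Forests.}
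A partition $\cF$ of $X$ is an \emph{agreement forest} if
\begin{itemize}
\item[(F1)] every cluster is crossed by at most one part, and
\item[(F2)] on every part, the traces of the clusters form a laminar family.
\end{itemize}
It is \emph{acyclic} if its parts can be ordered so that
\begin{itemize}
\item[(F3)] a part that crosses a cluster precedes all other parts that meet this cluster.
\end{itemize}
These are the usual notions, in the form used in \cite{nonbinary}. Condition (F1) says that the parts span edge-disjoint subtrees, (F2) that the trees restricted to a part have a common refinement, and (F3) that the inheritance graph has a topological order. By (F2), each part $K$ carries a tree $R_K$ whose clusters are the traces on $K$ of size at least two. If $|K|=1$, then $R_K$ is a single leaf.

MAF minimizes $|\cF|-1$ over all agreement forests, and MAAF over the acyclic ones. We denote the optima by $d$ and $a$ respectively. For two binary trees, $d$ is within one of the rSPR distance \cite{BS05}. The next lemma is essentially known \cite{BGMS,CW,LS}; we include a proof because we need it in this generality.

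\begin{lemma}\label{l:net}
\begin{itemize}
\item[(i)] Let $N$ display $\cT$ and have $k$ reticulations. Deleting all edges that enter reticulations leaves $k+1$ rooted trees, and their nonempty sets of taxa form an acyclic agreement forest. If two taxa lie in one of these trees, then their lowest common ancestor there is also their lowest common ancestor in every embedding.
\item[(ii)] From an acyclic agreement forest with $k+1$ parts one can build, in polynomial time, a network that displays $\cT$ and has $k$ reticulations, each of indegree $t$.
\end{itemize}
In particular, $a\le h\le(t-1)a$.
\end{lemma}

\begin{proof}
(i) Let $Q$ be one of the $k+1$ trees. Every path from the root of $N$ to a taxon of $Q$ passes through the root of $Q$ and then stays in $Q$. This proves the last assertion. Order the trees by a topological order of their roots in $N$. Let a cluster $C$ be the set of leaves below $v$ in an embedding. If $v\in Q$, then the taxa of $Q$ in $C$ are those below $v$ in $Q$. If $v\notin Q$ and $C$ contains a taxon of $Q$, then $v$ is above the root of $Q$ in the embedding. In that case $C$ contains all taxa of $Q$, and $Q$ comes after the tree containing $v$. Conditions (F1)--(F3) follow.

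(ii) Let the parts be $K_0,\dots,K_k$, in an order satisfying (F3), and put $X_j=K_0\cup\dots\cup K_j$. We build a network on $X_j$ with subtrees $E_1,\dots,E_t$ such that each nonempty trace on $X_j$ of a cluster of $T_i$ is the set of leaves below a non-root vertex of $E_i$. For $j=0$, take $R_{K_0}$ with an extra root edge.

For $j\geq 1$, every cluster that meets both $K_j$ and $X_{j-1}$ contains $K_j$, by (F3). Let $C_i$ be the smallest such cluster of $T_i$, and let $v_i$ be a vertex of $E_i$ representing $C_i\cap X_{j-1}$. For each $i$, subdivide the edge of $E_i$ entering $v_i$. Join the $t$ new vertices to a new reticulation, attach $R_{K_j}$ below it, and extend each $E_i$ through its own new vertex.

Now consider a cluster of $T_i$. If it misses $X_{j-1}$, its trace is empty or is represented in $R_{K_j}$. If it meets both $K_j$ and $X_{j-1}$, it contains $C_i$, and is represented by the $i$th new vertex or by its old vertex above $v_i$. If it misses $K_j$, it is disjoint from $C_i$ or contained in $C_i$, and is represented by $v_i$ or by its old vertex.
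\end{proof}

Thus $h=a$ for two trees. For any number of trees, $a$ is the least possible number of reticulation \emph{vertices}.

To \emph{split} a part $K$ \emph{along} a set $C$ that it crosses is to replace it by $K\setminus C$ and $K\cap C$, in this order.

\begin{lemma}\label{l:split}
Splitting a part along a cluster preserves the property of being an agreement forest, and that of being an acyclic agreement forest.
\end{lemma}

\begin{proof}
Condition (F2) is inherited by subsets. If $K\cap C$ crosses a cluster $C'$, then laminarity gives $K\cap C'\subseteq K\cap C$, so $K\setminus C$ does not meet $C'$. Hence (F1) and (F3) are preserved as well.
\end{proof}

{\bf Feedback Vertex Sets and Ratios.}
A \emph{feedback vertex set} (FVS) of a digraph $D$ is a set of vertices that meets every directed cycle. DFVS asks for one of minimum size. In the weighted version wDFVS, the vertices have positive integer weights given in unary. The optimum is denoted by $\tau(D)$, or $\tau$. Replacing each vertex of weight $w$ by $w$ copies with the same neighbours reduces wDFVS to DFVS without changing the optimum or increasing the cost of solutions \cite{CK}.

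Throughout, $\alpha:\mathbb N\to[1,\infty)$ is nondecreasing and all approximation algorithms run in polynomial time. The argument of $\alpha$ indicates the parameter on which the ratio depends. The algorithm of Even, Naor, Schieber and Sudan \cite{ENSS} approximates wDFVS within $O(\log x\log\log x)$, where $x$ is the smaller of $\tau$ and the number of vertices.

\section{An agreement forest that pays for its cuts}\label{sec:forest}

For a partition $\cF$ of $X$, let $\Phi(\cF)$ be the minimum of $|\cF^*|-|\cF|$ over all acyclic agreement forests $\cF^*$ that refine $\cF$. The partition into singletons is such a forest, so $\Phi$ is well defined, and $\Phi(\{X\})=a$.

\begin{theorem}\label{t:forest}
One can compute, in polynomial time, an agreement forest $\cF$ and an integer $p\ge0$ with
\[|\cF|-1\le4p\qquad\text{and}\qquad\Phi(\cF)\le a-p.\]
If all trees are binary, one can also ensure that $|\cF|-1\le3p$ and $p\le d$.
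\end{theorem}

The algorithm starts from $\cF=\{X\}$ and processes the clusters in order of nondecreasing size. It maintains the following invariant.
\begin{itemize}
\item[(I)] Conditions (F1) and (F2) hold for the family of processed clusters.
\end{itemize}

Let $C$ be the current cluster. If no part crosses $C$, we declare it processed. Otherwise let $K$ be a part that crosses $C$. Among the sets $K\cap C'$, where $C'$ is $X$ or a processed cluster, choose an inclusion-minimal one $W=K\cap C'$ that crosses $C$. Put $W^+=W\cap C$ and $W^-=W\setminus C$. By laminarity and minimality,
\begin{equation}\label{eq:tri}
\text{each processed trace on $K$ contains $W$, misses $W$, or lies in $W^+$ or in $W^-$.}
\end{equation}
To \emph{probe} $K$ is to split it along $C'$, if $W\ne K$, and then to split $W$ along $C$. This replaces $K$ by $W^+$, $W^-$ and, if it is nonempty, $K\setminus W$. By \eqref{eq:tri}, at most one of these sets crosses any given processed cluster. Probing therefore preserves (I).

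Suppose that $K$ is the only part crossing $C$ and that $K\cap C=W^+$. Then \eqref{eq:tri} shows that $C$ can be declared processed, and we do so. In all other cases we perform a \emph{round}: probe $K$, and then, if some part $K_2$ still crosses $C$, probe $K_2$. Afterwards we examine $C$ again. A round adds between one and four parts. So the algorithm stops after polynomially many steps, and it ends with an agreement forest.

If all trees are binary, we replace the second probe by the single split of $K_2$ along $C$, so that a round adds at most three parts. To see that (I) is preserved, write $C=C_1\cup C_2$, where $C_1,C_2$ are the leaf sets below the two children of a vertex with cluster $C$. Each of them is a processed cluster or a singleton. Choose the names so that $W$ meets $C_1$. Then $K\cap C_1\subseteq W^+$ by \eqref{eq:tri}. Before the probe, $K$ was the only part crossing $C_1$, so $K_2$ misses $C_1$. The split of $K_2$ is thus a split along $C_2$. It preserves (I) by the proof of Lemma~\ref{l:split}, or trivially if $C_2$ is a singleton.

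\begin{lemma}\label{l:round}
Every round decreases $\Phi(\cF)$ by at least one. If all trees are binary, this remains true when $\Phi$ is defined using all agreement forests $\cF^*$, acyclic or not.
\end{lemma}

\begin{proof}
Let $\cF^*$ attain $\Phi(\cF)$ at the start of the round. Whenever the algorithm splits a part $Z$ along a cluster, at most one part of $\cF^*$ inside $Z$ crosses that cluster. If there is one, we split it too. By Lemma~\ref{l:split}, $\cF^*$ remains a forest of the required kind, and it still refines $\cF$. The difference $|\cF^*|-|\cF|$ never increases, and it drops whenever there is no part of $\cF^*$ to split.

Suppose that it does not drop during the first probe. Then the original $\cF^*$ has a part $K^*$ that meets both $W^+$ and $W^-$. If $W\ne K$, it also has a part $K^\circ$ that meets both $W$ and $K\setminus W$. Note that $K^*$ is the only part of $\cF^*$ crossing $C$. The traces of $C$ and $C'$ on $K^*$ intersect, and the second is not contained in the first. By (F2),
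\begin{equation}\label{eq:star}
K^*\cap C\subseteq W^+.
\end{equation}

We claim that some part $K_2$ of $\cF$ crosses $C$ after the first probe. This is clear unless $K$ was the only part crossing $C$. In that case $K\setminus W$ meets $C$, since a round was performed, so the claim can fail only if $\emptyset\ne K\setminus W\subseteq C$. Then $K^\circ$ has a taxon in $C\setminus W^+$, and $K^\circ\ne K^*$ by \eqref{eq:star}. Hence $K^\circ$ does not cross $C$, so it lies in $C$ and meets $W^+$. Now $K^*$ crosses $C$, the part $K^\circ$ crosses $C'$, and both parts meet both clusters. By (F3) each precedes the other, a contradiction.

In the binary case we can avoid (F3). Since $K\setminus W$ meets $C$, it meets $C_2$, and \eqref{eq:tri} gives $W^+=K\cap C_1$. So $K^*$ and $K^\circ$ both cross $C_1$. This contradicts (F1), or their disjointness if $C_1$ is a singleton. The claim is proved.

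A current part of $\cF^*$ that crosses $C$ is a subset of $K^*$, and so meets $W^+$ by \eqref{eq:star}. It therefore does not lie in $K_2$. The last split of the round is made along $C$ inside $K_2$, so the difference drops at that split.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:forest}]
Let $p$ be the number of rounds. The bounds on $|\cF|$ hold by construction, and Lemma~\ref{l:round} gives $\Phi(\cF)\le a-p$. In the binary case, the variant of $\Phi$ in that lemma starts at $d$ and stays nonnegative. Hence $p\le d$.
\end{proof}

\section{A lossless reduction from \MH{} to DFVS}\label{sec:to}

The following is our main result.

\begin{theorem}\label{t:main}
Suppose that DFVS has an $\alpha(\tau)$-approximation. Then MAAF on arbitrarily many trees has a $\max\{4,\alpha(a)\}$-approximation, and \MH{} on $t$ trees has a $(t-1)\max\{4,\alpha(h)\}$-approximation. If the trees are binary, 4 can be replaced by 3 in both ratios.
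\end{theorem}

We need to express $\Phi(\cF)$ exactly as a wDFVS optimum. Let $\cF$ be an agreement forest, and let $R$ be the disjoint union of the trees $R_K$. A cluster crossed by $K$ \emph{belongs} to the unique edge $e$ of $R_K$ for which its trace on $K$ is the set of taxa below $e$. Let $B(e)$ be the set of parts other than $K$ that meet some cluster belonging to $e$. By (F1), such a part is contained in that cluster.

The digraph $D_\cF$ has two kinds of vertices. Each internal vertex $u$ of $R$ appears with weight $w(u)$ equal to its number of children minus one, and each edge of $R$ appears with weight one. The arcs are
\begin{enumerate}
\item $u\to e$, when $u$ is the tail of $e$;
\item $e\to e'$, when the head of $e$ is the tail of $e'$;
\item $e\to u$, when $u$ is an internal vertex of $R_{K'}$ for some $K'\in B(e)$.
\end{enumerate}
Arcs of types (1) and (2) lead downwards in a single tree, so every cycle uses an arc of type (3).

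\begin{lemma}\label{l:digraph}
We have $\tau(D_\cF)\le\Phi(\cF)$. Conversely, from an FVS $S$ of $D_\cF$ one can compute, in polynomial time, an acyclic agreement forest that refines $\cF$ and has at most $|\cF|+w(S)$ parts.
\end{lemma}

\begin{proof}
Let $\cF^*$ attain $\Phi(\cF)$, with its parts ordered as in (F3). Order the parts of $\cF$ according to the first part of $\cF^*$ that each contains. Call an edge $e$ of $R_K$ \emph{bad} if $B(e)$ contains a part $K'$ that precedes $K$. No part of $\cF^*$ inside $K$ has taxa on both sides of a bad edge. Indeed, such a part would cross a cluster containing $K'$, contrary to (F3).

Call an internal vertex of $R$ \emph{dead} if every path from it down to a taxon uses a bad edge. Taxa are not dead. Let $S$ consist of the dead vertices, together with every edge whose tail is not dead and which is bad or has a dead head. Consider a path in $D_\cF-S$ that starts at an internal vertex of $R$ and uses only arcs of types (1) and (2). By induction along the path, none of the edges it visits is bad or has a dead head. An arc of type (3) leaving the path therefore leads to a later part of $\cF$. Hence $S$ is an FVS.

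Now delete $S$ from the forest $R$. Every edge entering a dead vertex either has a dead tail or belongs to $S$. Counting vertices and edges shows that exactly $|\cF|+w(S)$ components remain. Each of them contains a taxon, because a vertex that is not dead reaches a taxon by a path without bad edges, and such a path has no dead vertices. Two taxa in the same part of $\cF^*$ are joined in $R$ by a path without bad edges, so they also remain connected. Thus $|\cF|+w(S)\le|\cF^*|$, which proves the first assertion.

For the converse, let $S$ be any FVS. Call an edge of $R$ \emph{live} if it can be reached in $D_\cF-S$ from an internal vertex of $R$ by arcs of types (1) and (2). Delete all other edges from $R$, and let $\cF'$ consist of the nonempty sets of taxa of the components.

Suppose that a deleted edge is not in $S$. Then its tail $u$ is in $S$ and no live edge enters $u$. So all edges at $u$ are deleted, and $u$ becomes a component without taxa. The edges leaving such a vertex $u$ together add at most $w(u)$ to the number of components with taxa. Every other deleted edge lies in $S$ and adds at most one. Hence $|\cF'|\le|\cF|+w(S)$.

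Write $K\to K'$ if $K'\in B(e)$ for some live edge $e$ of $R_K$. This relation is acyclic. Otherwise the paths leading to the live edges on a cycle, joined by arcs of type (3), would form a closed walk in $D_\cF-S$. Order the parts of $\cF'$ by a topological order of this relation and, within each $K$, by increasing depth of the root of their component.

Suppose that a part $Z\subseteq K$ of $\cF'$ crosses a cluster $C$. Then $C$ belongs to an edge $e$ of the component of $Z$, and $e$ is live. Any other part meeting $C$ either lies in a member of $B(e)$ or comes from a component of $R_K$ below $e$. In both cases it comes after $Z$. This proves (F3), and hence (F1). Condition (F2) is inherited from $\cF$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Compute $\cF$ and $p$ by Theorem~\ref{t:forest}. By Lemma~\ref{l:digraph}, $\tau(D_\cF)\le a-p$. The weights of $D_\cF$ are at most $|X|$, so the assumed algorithm finds an FVS of weight at most $\alpha(a)(a-p)$. Lemma~\ref{l:digraph} turns it into an acyclic agreement forest $\cF'$ with
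\[|\cF'|-1\le4p+\alpha(a)(a-p)\le\max\{4,\alpha(a)\}\cdot a.\]
For binary trees the first term is $3p$. The statements about \MH{} follow from Lemma~\ref{l:net}.
\end{proof}

By \cite{ENSS}, MAAF on any number of trees can therefore be approximated within $O(\log a\log\log a)$, and \MH{} within $O(t\log h\log\log h)$.

The next corollary is the only result for which we use \cite{OpenAI}, and there only when $\alpha<4$ everywhere.

\begin{corollary}\label{c:two}
If DFVS has an $\alpha(\tau)$-approximation, then \MH{} on two trees, binary or not, has an $\alpha(h)$-approximation.
\end{corollary}

\begin{proof}
Suppose that $\alpha(h_0)\ge4$ for some $h_0$. Instances with $h\le h_0$ can be recognized and solved in polynomial time, because the problem is fixed-parameter tractable \cite{LS}. Theorem~\ref{t:main} covers the other instances. If there is no such $h_0$, then DFVS has a 4-approximation, so P${}={}$NP by \cite{OpenAI} and the problem can be solved exactly.
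\end{proof}

For two binary trees the digraph can also be made small. From now on $m$ denotes the number of arcs of a digraph.

\begin{theorem}\label{t:spr}
If wDFVS has an $\alpha(m)$-approximation, then \MH{} on two binary trees has a $\max\{3,\alpha(144d)\}$-approximation. In particular, it has an $O(\log d\log\log d)$-approximation.
\end{theorem}

\begin{proof}
Replacing a common cherry (a pair of sibling leaves in both trees) by one leaf does not increase $d$ or $h$, and the cherry can be restored in any network at no cost. So assume that there is no common cherry. Take $\cF$ and $p$ from Theorem~\ref{t:forest}, and put $k=|\cF|-1\le3p\le3d$.

The forest $R$ is now binary, and each of its internal vertices corresponds to a vertex of $T_1$ and to one of $T_2$. Let $H$ be the digraph on these vertices with an arc $u\to v$ whenever $u$ is a proper ancestor of $v$ in $T_1$ or in $T_2$. We use two facts from \cite[Section~2.2]{practical}: $\tau(H)=\Phi(\cF)$, and an FVS of $H$ of size $s$ yields, in polynomial time, an acyclic agreement forest with at most $|\cF|+s$ parts.

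Each $T_i$ has exactly $k$ internal vertices that do not correspond to vertices of $R$. Mark an edge of $R$ if its path in $T_1$ or $T_2$ passes through such a vertex. At most $2k$ edges are marked, and every cherry of $R$ contains a marked edge. So at most $2k$ internal vertices of $R$ have a marked outgoing edge. The vertices with two internal children are no more numerous than the cherries, so there are at most $2k$ of these as well. Call the remaining internal vertices \emph{plain}. A plain vertex has one leaf child and one internal child, and these are its children in both trees.

Let a \emph{block} be a maximal path of plain vertices, or a single internal vertex that is not plain. Each maximal plain path is followed by its own non-plain vertex, so there are at most $8k\le24d$ blocks. The arcs of $H$ inside a block point downwards, and all vertices of a block have the same in- and out-neighbours outside it. Hence a set meets all cycles of $H$ if and only if the blocks wholly contained in it do. We may therefore contract each block to one vertex, weighted by its size.

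For each $i$, the ancestor relation of $T_i$ on the blocks is the transitive closure of a rooted forest. Remove all arcs. For each block $v$ and $i\in\{1,2\}$, add an auxiliary vertex $v^i$ and an arc $v\to v^i$. If $u$ is the parent of $v$ in the $i$th forest, add $u^i\to v$ and $u^i\to v^i$. The paths through auxiliary vertices reproduce exactly the removed arcs, and the auxiliary vertices induce no cycle. Give each auxiliary vertex the total weight of all blocks, so that an FVS using one can be replaced by the set of all blocks.

The resulting instance has at most $6\cdot24d=144d$ arcs, and its optimum is $\Phi(\cF)\le h-p$. We obtain a network $N$ with $r(N)\le3p+\alpha(144d)(h-p)$. The last assertion follows from \cite{ENSS}.
\end{proof}

\section{A lossless reduction from DFVS to \MH}\label{sec:from}

\begin{theorem}\label{t:converse}
If \MH{} on two binary trees has an $\alpha(d)$-approximation, then wDFVS has a $(1+1/m)\,\alpha(2m)$-approximation.
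\end{theorem}

\begin{proof}
Let $D$ be a digraph with $m$ arcs and weights $w$. Delete the vertices that lie on no cycle. We may assume that some remain. There are at most $m$ of them, and each has an incoming and an outgoing arc. Put $\kappa=4m^2$. For each vertex $v$ take a list $P_v$ of $\kappa w(v)+3$ new taxa. For each arc $e$ entering $v$ take a list $P_e$ of the same length. Each of these lists is said to have weight $w(v)$.

The tree $T_1$ has one subtree for each vertex $v$. It begins with a path from whose vertices the taxa of $P_v$ hang in order. Below this path is a binary tree joining the caterpillars on the lists $P_e$, for the arcs $e$ leaving $v$. The tree $T_2$ has one caterpillar for each $v$. From top to bottom, it carries the lists $P_e$ of the arcs entering $v$, followed by $P_v$. In both trees these pieces are joined by an arbitrary binary tree.

Thus $P_u$ is above $P_{(u,v)}$ in $T_1$, and $P_{(u,v)}$ is above $P_v$ in $T_2$. A cluster crossed by a list consists of a suffix of that list and all lists below it in the tree concerned. So the lists form an agreement forest, and $d<2m$.

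Let $S$ be an optimal FVS of $D$. The relation of being above in one of the trees is acyclic on the lists other than the $P_v$ with $v\in S$. To see this, note that a cycle cannot consist of arc lists alone. Between consecutive vertex lists $P_u$ and $P_v$ on a cycle there are only lists of arcs entering $v$, and the first of these arcs leaves $u$. A cycle would therefore give a closed walk in $D-S$. Take these lists in topological order, followed by all remaining taxa as singletons. This is an acyclic agreement forest, so
\begin{equation}\label{eq:upper}
h\le 2m+\sum_{v\in S}(\kappa w(v)+2)\le\kappa\tau+4m.
\end{equation}

Conversely, let $N$ display both trees, and take the forest of Lemma~\ref{l:net}(i). Call a list \emph{broken} if its taxa lie in pairwise different parts. Every list $P$ has the form $C\setminus C'$, where $C$ is a cluster of $T_1$ and $C'\subset C$ is a cluster or empty. By (F1), at most two parts cross $P$. So a broken list of weight $\omega$ contains at least $\kappa\omega+1$ whole parts. There are at most $r(N)+1$ parts, so the broken lists have total weight at most $r(N)/\kappa$.

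Let $S'$ be the set of vertices $v$ for which $P_v$, or the list of an arc entering $v$, is broken. Then $w(S')\le r(N)/\kappa$. Every unbroken list has two taxa in one part, and by Lemma~\ref{l:net}(i) their lowest common ancestor is the same vertex of $N$ in both embeddings. If one unbroken list is above another in either tree, its vertex is a proper ancestor of the vertex of the other. A cycle of $D-S'$ would thus give a cycle of $N$. Hence $S'$ is an FVS.

If $N$ is returned by the assumed algorithm, then \eqref{eq:upper} and $\tau\ge1$ give
\[w(S')\le\alpha(2m)\,(\tau+4m/\kappa)\le(1+1/m)\,\alpha(2m)\,\tau.\qedhere\]
\end{proof}

For an unweighted digraph with vertex set $V$, these trees have $O(m^3)$ taxa. The same proof therefore turns an $O(\log|X|)$-approximation for \MH{} into an $O(\log|V|)$-approximation for DFVS.

The growth condition in the next corollary holds for $\log x$, for $\log x\log\log x$, and for similar functions.

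\begin{corollary}\label{c:equiv}
Let $\alpha$ be unbounded with $\alpha(2x)=(1+o(1))\alpha(x)$. Then wDFVS has a $(1+o(1))\alpha(m)$-approximation if and only if \MH{} on two binary trees has a $(1+o(1))\alpha(d)$-approximation.
\end{corollary}

\begin{proof}
Since $\alpha$ is nondecreasing and unbounded, the running maximum of a function $(1+o(1))\alpha$ has the same form. So the ratios may be taken to be nondecreasing, and Theorems~\ref{t:spr} and~\ref{t:converse} apply.
\end{proof}

\section{A reduction from scheduling to \MH{} on many trees}\label{sec:many}

In \emph{unique-machine precedence scheduling} (UMPS) with unit jobs, we are given $n$ jobs, a partial order $\prec$ on them, and a prescribed machine for each job. Each job must receive a time slot. Jobs on one machine need different slots, and $j$ needs an earlier slot than $j'$ whenever $j\prec j'$. The number of slots is to be minimized. Davies et al.\ \cite[Conjecture~1]{Davies} conjecture that approximation within $n^\epsilon$ is NP-hard for some $\epsilon>0$. Superconstant hardness is known, and the existence of a polylogarithmic approximation is open \cite{GRT}.

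\begin{theorem}\label{t:umps}
If \MH{} on arbitrarily many binary trees has an $\alpha(|X|)$-approximation, then UMPS with unit jobs has an $O(\alpha(3n^{14})\log n)$-approximation.
\end{theorem}

\begin{proof}
Let $\Theta$ be the optimal number of slots, and let $\lambda\le\Theta$ be the largest number of jobs on a machine. Discard unused machines, and add unconstrained jobs until every machine has exactly $\lambda$ jobs. This does not change $\Theta$ and at most squares the number of jobs, which we again call $n$. We may assume that $n$ is large and that there are at least two machines.

Put $L=n^3$ and $M=n^6$. For each job $j$ take two lists $A_j,Z_j$ of $M$ taxa, and call these taxa \emph{heavy}. Also take lists $Y_1,\dots,Y_\lambda$ of $L$ taxa. Then $|X|\le3n^7$. A \emph{stack} is a caterpillar that carries a given sequence of lists from top to bottom. We use two kinds of trees.
\begin{itemize}
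\item The tree of a machine has a stack $(A_j,Y_s,Z_j)$ for its $s$th job $j$, for $s=1,\dots,\lambda$.
\item The tree of a pair $j\prec j'$ has the stacks $(Z_j,A_{j'})$ and $(Y_1,\dots,Y_\lambda)$.
\end{itemize}
In each tree every remaining list forms a stack on its own, and the stacks are joined by an arbitrary binary \emph{top tree}.

\emph{From a schedule to a network.} Fix an optimal schedule. For each heavy list make a directed path with its taxa attached in order, and for each slot make a path of $L$ vertices. Order these paths slot by slot: first the lists $A_j$ of the jobs in the slot, then the path of the slot, then their lists $Z_j$. Add an edge from the end of each path to the start of every later one.

For each $\ell\le L$ take a Bene\v s network \cite{Benes}. This is an acyclic digraph with $O(\Theta\log 2\Theta)$ edges and at least $\Theta$ inputs and outputs, in which any matching of inputs to outputs is realized by vertex-disjoint paths. Join the $\ell$th vertex of slot $\theta$ to input $\theta$, and join output $s$ to a reticulation above the $\ell$th taxon of $Y_s$. Add one further path whose vertices are joined, in order, to these reticulations for $Y_1,\dots,Y_\lambda$. Finally, attach below the root a separate copy of each top tree, with edges to the paths on which its stacks begin. Discard all vertices that lie on no path from the root to a taxon.

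This network displays every tree. A stack $(A_j,Y_s,Z_j)$ is routed through the slot of $j$, and the jobs of one machine use different slots. A stack $(Z_j,A_{j'})$ is available because $j$ is scheduled before $j'$. Apart from the heavy paths and their pendant edges, which form a forest, the network has $O(L\Theta\log2\Theta+n^3)$ edges. Hence
\begin{equation}\label{eq:sched}
h=O(L\Theta\log n).
\end{equation}

\emph{From a network to a schedule.} Let $N$ be a binary network that displays all the trees, with $r=r(N)<M-1$. Every heavy list has two taxa in one part of the forest of Lemma~\ref{l:net}(i). Their lowest common ancestors give vertices $a_j$ and $z_j$ of $N$, for $A_j$ and $Z_j$, that play this role in all embeddings. If $j\prec j'$, then $z_j$ is a proper ancestor of $a_{j'}$.

Call a vertex of $N$ \emph{active} if it has two children, neither of them a heavy taxon. There are $2nM+\lambda L+r-1$ vertices with two children. At most $r$ heavy taxa have a reticulation as their parent. Two heavy taxa with a common parent form a cherry in every tree, so they are the last two taxa of a list. There are at most $2n$ such pairs. Thus fewer than $\lambda L+2r+2n$ vertices are active.

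Fix a topological order of $N$, and divide the active vertices into consecutive groups of $L$, the last possibly smaller. The \emph{window} of $j$ is the set of active vertices strictly between $a_j$ and $z_j$ in this order. Let $j$ be the $s$th job of its machine. In an embedding of that machine's tree, the $L$ vertices at which the taxa of $Y_s$ branch off are active and lie in the window of $j$. These sets of $L$ vertices are disjoint for different jobs of the machine. Hence the windows of any $q$ of its jobs meet at least $q$ groups. By Hall's theorem, we can assign each job to a group that meets its window, using different groups for the jobs of each machine. This takes only a bipartite matching computation; the embeddings need not be known.

If $j\prec j'$, then the window of $j$ precedes that of $j'$, so the group of $j$ is not later than that of $j'$. If $j\prec j'\prec j''$, then the window of $j'$ has at least $L$ vertices, so $j$ and $j''$ have different groups. Two slots per group therefore suffice: one for the jobs with no predecessor in the group, and one for the rest. The schedule has $O(\lambda+r/L)$ slots.

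If $\alpha(|X|)\le n$, then by \eqref{eq:sched} the assumed algorithm returns a network with $r<M-1$. We then obtain a schedule with $O(\alpha(|X|)\Theta\log n)$ slots. If $\alpha(|X|)>n$, it is enough to schedule the jobs one at a time. The algorithm returns the better of the schedules it has found.
\end{proof}

The number of trees in this reduction is polynomial in $n$. Replacing the factor $t-1$ in Theorem~\ref{t:main} by a power of $\log t$ would therefore give a polylogarithmic approximation for UMPS with unit jobs. If the conjecture of \cite{Davies} holds, then \MH{} on many binary trees is NP-hard to approximate within $|X|^\delta$ for some $\delta>0$, although MAAF on the same input is no harder to approximate than DFVS. We leave open whether \MH{} on a fixed number $t\ge3$ of trees reduces to DFVS without loss.

\end{document}
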